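\documentclass[10pt]{amsart}
\usepackage{amsmath,amscd,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dt}{\Delta^{\bullet}_{top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

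\begin{document}

\title[Spectral Sequences for Real Varieties]{A Dimension Bound for Topological Simplices and the Atiyah-Hirzebruch Spectral Sequences of a Real Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heller and Voineagu that there is a spectral sequence from real morphic cohomology to real semi-topological $K$-theory, lying between the motivic spectral sequence and Dugger's spectral sequence for $KR$-theory. The proof rests on one vanishing statement. If a presheaf is zero on smooth real varieties of dimension at most $n$, then its value on the topological simplices has no homotopy in degrees at most $n$. This statement allows the motivic tower to be used in any model, it gives convergence, and it supplies the connectivity needed to recognize Dugger's tower from its definition.
\end{abstract}

\maketitle
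\tableofcontents

\section{Introduction}

For a smooth complex variety, Friedlander, Haesemeyer and Walker \cite{FHW} placed a spectral sequence for semi-topological $K$-theory between the motivic spectral sequence and the classical one of Atiyah and Hirzebruch. Heller and Voineagu \cite{HV} did the same over $\R$, where the topological spectral sequence is the one found by Dugger \cite{Dug} for Atiyah's $KR$-theory. The purpose of this paper is to simplify the proof of their theorem.

\begin{theorem}[{\cite[Section 2]{HV}}]\label{main}
Let $X$ be a smooth quasi-projective real variety and $A$ an abelian group. There are strongly convergent spectral sequences, concentrated in $q\leq 0$, and natural maps of spectral sequences
\begin{equation*}
\begin{CD}
E_{2}^{p,q}(alg)= H^{p-q}_{\cM}(X ; A(-q)) \Longrightarrow K_{-p-q}(X;A) \\
@VVV \\
E_{2}^{p,q}(sst) = L^{-q}H\R^{p,-q}(X; A) \Longrightarrow K\R^{sst}_{-p-q}(X;A) \\
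@VVV \\
E_{2}^{p,q}(top) = H^{p,-q}(X(\C) ; \underline{A}) \Longrightarrow kr^{p+q}(X(\C);A).
\end{CD}
\end{equation*}
The third comes from a tower of naive $\Z/2$-spectra whose tower of infinite loop spaces is equivariantly equivalent to Dugger's tower $\{P_{2n}(\Z\times BU)\}$. For $A=\Z$ it therefore agrees with Dugger's fringed spectral sequence in the range $p+q\leq 0$ where the latter is defined.
\end{theorem}

As in \cite{FHW} and \cite{HV}, the first row is the input, and the other two are obtained by evaluating the motivic tower on topological simplices. A topological simplex is a limit of varieties which are singular and of unbounded dimension. The motivic tower, on the other hand, is controlled on smooth varieties, and its connectivity drops as the dimension grows. In Section \ref{ss} we remove both obstacles at once. Theorem \ref{vanish} says that in degrees at most $n$ only smooth varieties of dimension at most $n$ matter. The geometric reason is that an $n$-dimensional homology class of a real algebraic set is carried by a subvariety of dimension at most $n$. It follows that the connectivity of all three towers tends to infinity, so that convergence is immediate.

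The closest earlier result is the recognition principle of Friedlander and Walker \cite{FW03}, whose real form is in \cite{VT}; see also Blanc's theorem on restriction to smooth schemes \cite[Theorem 3.18]{Bla}. We take from Friedlander and Walker the idea of combining resolution of singularities with Deligne's cohomological descent. The dimension shifting in our proof is a device familiar from the work of Suslin and Voevodsky. What we add is the bound on the dimension, which we have not seen elsewhere. We prove the bounded statement directly, and do not use the recognition principle or its $uad$-topology.

Two more steps of \cite{HV} become shorter. There the motivic tower over $\R$ is identified with the Galois fixed points of the tower over $\C$, by means of a model built from quot schemes and Godement resolutions. We instead regard $\Spec\R$ and $\Spec\C$ as the two objects of the orbit category of $\Z/2$. By Elmendorf's theorem the values of a presheaf on these two objects already form an equivariant homotopy type, so no fixed points have to be computed. Next, the comparison with Dugger's tower in \cite{HV} proceeds layer by layer. It uses Dugger's computation of his layers, the corresponding theorem of \cite{FHW} over $\C$, and Lewis's results on equivariant Eilenberg-MacLane spaces. In Section \ref{dugger} we need none of these, only the definition of $P_{2n}$ and the connectivity given by Theorem \ref{vanish}. The principle that such towers are governed by the connectivity of fixed points is known in the stable setting from Hill and Yarnall \cite{HY}.

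Later work has approached these questions through the stable motivic category. Krishna and Park \cite{KP} and Heller \cite{Hel} construct semi-topological versions of motivic spectra over $\C$. Heard \cite{Hea} proves that Betti realization takes the slice tower of $\mathrm{KGL}$ to that of $KR$, as a case of a theorem on localized quotients of algebraic cobordism. These results have a wider scope than ours, and the proof below does not need their machinery. We do not revisit the results of \cite{HV} on Suslin's conjecture or on Poincar\'e duality, and no result of \cite{HV} is used.

\subsection{Notation}
Varieties are reduced quasi-projective schemes over $\R$. They form the category $Sch/\R$, which we replace by a small skeleton, and the smooth ones form $Sm/\R$. Products are over $\R$, and $\dim\emptyset=-\infty$. The algebraic and topological simplices are $\Delta^{n}$ and $\Delta^{n}_{top}$.

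Spectra are sequential spectra of simplicial sets. A spectrum $E$ is \emph{$c$-connective} if $\pi_{k}E=0$ for $k<c$. We put $\pi_{k}(E;A)=\pi_{k}(E\wedge SA)$, where $SA$ is a Moore spectrum. The Eilenberg-MacLane spectrum of a simplicial abelian group $B$ is $HB$, with $m$th space $B\otimes\widetilde{\Z}[S^{m}]$. Two presheaves of spectra are \emph{equivalent} if they are joined by a chain of objectwise weak equivalences.

Let $G=Gal(\C/\R)$. The sum of $a$ trivial and $b$ sign representations is $\R^{a,b}$, and its one-point compactification is $S^{a,b}$. Based equivariant homotopy classes of maps out of $S^{a,b}$ are written $\pi_{a,b}$. Bredon cohomology in degree $\R^{a,b}$, with coefficients in the constant Mackey functor, is written $H^{a,b}(-;\underline{A})$. Our conventions for naive $G$-spectra and for $kr$ are in Appendix \ref{naive}.

\section{Atiyah-Hirzebruch Spectral Sequences}\label{ss}

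All three spectral sequences arise in the same way. Let $\cdots\to E^{1}\to E^{0}$ be a tower of spectra in which the connectivity of $E^{q}$ tends to infinity, and write $E^{q}/E^{q+1}$ for the mapping cones. Smashing with $SA$ preserves connectivity. The exact couple of the resulting tower gives a spectral sequence
\begin{equation}\label{tower}
E_{2}^{p,q}=\pi_{-p-q}(E^{-q}/E^{-q+1};A)\Longrightarrow\pi_{-p-q}(E^{0};A)\qquad(q\leq 0),
\end{equation}
natural in the tower. It converges strongly, because in each degree only finitely many stages of the tower have nonzero homotopy.

\subsection{Motivic spectral sequence}

We use two standard presheaves of cycles on $Sch/\R$. The first is the presheaf $z^{q}=z_{equi}(\A^{q},0)$ of equidimensional cycles. The second is
\begin{equation*}
Z^{q}=L(\PP^{q})/L(\PP^{q-1}),\qquad\text{where}\quad L(Y)(U)=\Hom\Big(U,\coprod_{d\geq0}\Sym^{d}Y\Big)^{+}.
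\end{equation*}
Here $+$ is group completion and $\PP^{-1}=\emptyset$. For smooth $U$, the group $L(Y)(U)$ consists of the finite correspondences from $U$ to $Y$ \cite[Theorem 6.8]{SV}. Restriction to $\A^{q}$ is then a weak equivalence $Z^{q}(U\times\Delta^{\bullet})\to z^{q}(U\times\Delta^{\bullet})$, and $\pi_{k}$ of either side is $H^{2q-k}_{\cM}(U;\Z(q))$ \cite{FV,MVW}. Let $\cK$ be the presheaf on $Sch/\R$ of connective $K$-theory spectra of vector bundles.

\begin{theorem}[\cite{Gra,Sus}, \cite{FS,Lev}]\label{mot}
There is a tower $\cdots\to\cK^{(1)}\to\cK^{(0)}$ of presheaves of spectra on $Sm/\R$ with the following properties.
\begin{enumerate}
\item $\cK^{(0)}$ is equivalent to $\cK$.
\item $\cM^{(q)}=\cK^{(q)}/\cK^{(q+1)}$ is equivalent to $HZ^{q}(-\times\Delta^{\bullet})$, and so to $Hz^{q}(-\times\Delta^{\bullet})$.
\item $\cK^{(q)}(U)$ is $(q-\dim U)$-connective.
\end{enumerate}
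\end{theorem}

Property (3) can be read off from either construction. In the coniveau tower, $\cK^{(q)}(U)$ is the realization of a simplicial spectrum whose $m$th term is the $K$-theory of $U\times\Delta^{m}$ with certain supports of codimension at least $q$. These terms are connective, and they vanish for $m<q-\dim U$. In Grayson's tower, $\cK^{(q)}(U)$ is the Zariski hypercohomology of a presheaf of $q$-connective spectra, and $U$ has cohomological dimension at most $\dim U$.

We fix any tower with these three properties. Its value on $X$ gives the first row of Theorem \ref{main}.

\subsection{Semi-topological spectral sequence}

Let $F$ be a presheaf on $Sch/\R$ and let $T$ be a topological simplex. Friedlander and Walker \cite{FW02} define
\begin{equation*}
F(X\times T)=\colim_{T\to V(\R)}F(X\times V),
\end{equation*}
a filtered colimit over the continuous maps from $T$ to the real points of varieties. For a presheaf of spectra we put $F_{sst}(X)=\diag F(X\times\Dt)$. This construction commutes with mapping cones, and there is a natural map $F\to F_{sst}$. For smooth $X$ the groups in the second row of Theorem \ref{main} are
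\begin{equation}\label{defs}
\begin{aligned}
K\R^{sst}_{k}(X;A)&=\pi_{k}(\cK_{sst}(X);A),\\
L^{q}H\R^{q-k,q}(X;A)&=\pi_{k}((Hz^{q})_{sst}(X);A).
\end{aligned}
\end{equation}
The first formula is \cite[Definition 2.1]{FW02}. The second is the simplicial description of real morphic cohomology \cite[Section 4]{VT}, which is also the one used in \cite{HV}.

The colimit has a more concrete form. Every variety $V$ has an affine open subset containing $V(\R)$. To find one, choose forms $f_{j}$ of equal positive degree which cut out the boundary in a projective closure, and remove the hypersurface $\sum f_{j}^{2}=0$. It follows that the varieties $\Spec\Lambda$ are cofinal in the colimit, where $\Lambda$ runs through the finitely generated subalgebras of the algebra $C(T,\R)$ of continuous functions. It follows also that for a representable presheaf
\begin{equation}\label{realpts}
\Hom(\Dt,V)=\Sing V(\R).
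\end{equation}

\begin{theorem}\label{vanish}
Let $n\geq0$ and let $F$ be a presheaf of abelian groups on $Sch/\R$. If $F(U)=0$ for every smooth $U$ with $\dim U\leq n$, then $\pi_{i}F(\Dt)=0$ for $i\leq n$.
\end{theorem}

\begin{proof}
Call a variety \emph{small} if it is smooth of dimension at most $n$. For a variety $V$, let $Q_{V}$ be the quotient of the presheaf $\Z[\Hom(-,V)]$ by the span of the morphisms which factor through a small variety. Then $Q_{V}$ vanishes on small varieties, and each element of $F(V)$ defines a map $Q_{V}\to F$. We obtain an exact sequence
\begin{equation*}
0\to F'\to\bigoplus_{V,\ s\in F(V)}Q_{V}\to F\to0,
\end{equation*}
in which $F'$ also vanishes on small varieties. Evaluation on $\Dt$ is exact and preserves sums. If the theorem holds for each $Q_{V}$, then $\pi_{i}F(\Dt)$ embeds in $\pi_{i-1}F'(\Dt)$ for $i\leq n$, and the theorem follows by induction on $i$. So we may assume $F=Q_{V}$.

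For $f:U\to V$ with $U$ small, let $\Sigma_{f}$ be the image of $\Sing U(\R)\to\Sing V(\R)$. By (\ref{realpts}),
\begin{equation*}
\pi_{i}Q_{V}(\Dt)=H_{i}\Big(\Sing V(\R),\ \bigcup_{f}\Sigma_{f}\Big).
\end{equation*}
Compactifying $U$ over $V$ and resolving singularities away from $U$ \cite{Hir}, we see that $f$ extends to a proper morphism with small source. Thus only proper $f$ are needed in the union. Their finite disjoint unions form a directed system.

Let $f$ be proper and put $I_{f}=f(U(\R))$, a closed semialgebraic subset of $V(\R)$. We claim that $\Sigma_{f}\to\Sing I_{f}$ is a homology isomorphism. Let $N_{\bullet}$ be the \v{C}ech nerve of $U(\R)\to I_{f}$. In each singular degree $d$, the simplicial set $\Sing_{d}N_{\bullet}$ is the \v{C}ech nerve of the surjection of sets $\Sing_{d}U(\R)\to(\Sigma_{f})_{d}$. Hence $\diag\Sing N_{\bullet}\to\Sigma_{f}$ is a weak equivalence. On the other hand, the \v{C}ech nerve of a proper surjection has the same sheaf cohomology as the base \cite[5.3.5]{Del}. All the spaces involved are semialgebraic, so their sheaf cohomology with constant coefficients is singular cohomology. Thus $\Sigma_{f}\to\Sing I_{f}$ is an isomorphism on cohomology with all constant coefficients, which proves the claim. We conclude that
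\begin{equation*}
\pi_{i}Q_{V}(\Dt)=\colim_{f}H_{i}(V(\R),I_{f}).
\end{equation*}

Now let $\alpha\in H_{i}(V(\R),I_{f})$ with $i\leq n$. View $V(\R)$ as an algebraic subset of a Euclidean space. Then $\alpha$ comes from $H_{i}(C,C\cap I_{f})$, where $C$ is the intersection of $V(\R)$ with a large closed ball. Choose a semialgebraic triangulation of this compact pair \cite[Theorem 9.2.1]{BCR}. The class $\alpha$ is represented by a chain in the $n$-skeleton, and the Zariski closure $V'\subseteq V$ of the $n$-skeleton has dimension at most $n$ \cite[Section 2.8]{BCR}. Take the disjoint union of a resolution of $V'$, a resolution of its singular locus, a resolution of the singular locus of that, and so on. This gives a proper morphism $f'$ with small source and with $I_{f'}=V'(\R)$. Hence $\alpha$ maps to zero in $H_{i}(V(\R),I_{f\sqcup f'})$.
\end{proof}

\begin{corollary}\label{conn}
Let $F$ and $F'$ be presheaves of spectra on $Sch/\R$, and let $X$ be smooth.
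\begin{enumerate}
\item If $F(U)$ is $(c-\dim U)$-connective for all smooth $U$, then $F_{sst}(X)$ is $(c-\dim X)$-connective.
\item If $F\to F'$ is a weak equivalence on smooth varieties, then $F_{sst}(X)\to F'_{sst}(X)$ is a weak equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), replace $F$ by $F(X\times-)$ and $c$ by $c-\dim X$ to reduce to $X=\Spec\R$. The skeleton filtration gives a strongly convergent spectral sequence \cite[Corollary 4.22]{Jar}
\begin{equation*}
E^{2}_{s,t}=\pi_{s}\big((\pi_{t}F)(\Dt)\big)\Longrightarrow\pi_{s+t}F_{sst}(\Spec\R).
\end{equation*}
The presheaf $\pi_{t}F$ vanishes on smooth varieties of dimension less than $c-t$. By Theorem \ref{vanish}, $E^{2}_{s,t}=0$ for $s+t<c$. For (2), apply (1) to the mapping cone, for every $c$.
\end{proof}

We extend presheaves from $Sm/\R$ to $Sch/\R$ by ordinary left Kan extension. This is functorial, preserves mapping cones, and does not change the values on smooth varieties. If $F$ was already defined on $Sch/\R$, then the extension of its restriction maps to $F$ by an isomorphism on smooth varieties. So by Corollary \ref{conn}(2), an equivalence between $F$ and $F'$ on $Sm/\R$ induces one between $F_{sst}$ and $F'_{sst}$ on $Sm/\R$, whatever their values on singular varieties. From now on $\cK^{(q)}$ and $\cM^{(q)}$ denote the extended presheaves.

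It remains to remove the algebraic simplices from the layers. This is the real form of \cite[Lemma 1.2]{FW01}.

\begin{lemma}\label{htpy}
For a presheaf of abelian groups $F$ and any variety $X$, the map $F(X\times\Dt)\to\diag F(X\times\Delta^{\bullet}\times\Dt)$ is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to show that $F(X\times\Dt)\to F(X\times\A^{m}\times\Dt)$ is a homotopy equivalence for each $m$. The origin of $\A^{m}$ gives a retraction. An $n$-simplex $\tau$ of the simplicial interval defines a function $t_{\tau}:\Delta^{n}_{top}\to[0,1]$. Scalar multiplication by $t_{\tau}$ on $\A^{m}\times\Spec\Lambda$, for $\Lambda$ containing $t_{\tau}$, induces an endomorphism of $F(X\times\A^{m}\times\Delta^{n}_{top})$. These endomorphisms form a simplicial homotopy from the retraction to the identity.
\end{proof}

\begin{proposition}\label{sst}
On $Sm/\R$ there are equivalences
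\begin{equation*}
\cK^{(0)}_{sst}\simeq\cK_{sst}\qquad\text{and}\qquad\cM^{(q)}_{sst}\simeq(HZ^{q})_{sst}\simeq(Hz^{q})_{sst}.
\end{equation*}
For smooth $X$ the spectrum $\cK^{(q)}_{sst}(X)$ is $(q-\dim X)$-connective.
\end{proposition}

\begin{proof}
The equivalences follow from Theorem \ref{mot}(1) and (2), Corollary \ref{conn}(2) and Lemma \ref{htpy}. The connectivity follows from Theorem \ref{mot}(3) and Corollary \ref{conn}(1).
\end{proof}

In view of (\ref{defs}), the spectral sequence (\ref{tower}) of the tower $\{\cK^{(q)}_{sst}(X)\}$ is the second row of Theorem \ref{main}.

\subsection{Topological spectral sequence}

Let $\cO\subseteq Sm/\R$ be the full subcategory on $\Spec\R$ and $\Spec\C$. The functor $S\mapsto S(\C)$ identifies it with the orbit category of $G$. A presheaf of spectra $E$ on $\cO$ is thus a naive $G$-spectrum, and for a $G$-space $W$ we have the spectrum $E(W)$ of equivariant maps from $W$ to $E$ (Appendix \ref{naive}). For a presheaf of spectra $F$ on $Sch/\R$ define
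\begin{equation*}
\re F=F_{sst}|_{\cO}\qquad\text{and}\qquad F_{top}(X)=(\re F)(X(\C)).
\end{equation*}

The comparison map is given by evaluation, as in \cite[Lemma 3.2]{FHW}. Applying (\ref{realpts}) to a variety $X$ and to the Weil restriction of $X_{\C}$, we find for $S\in\cO$ that
\begin{equation}\label{pts}
\Hom(S\times\Dt,X)=\Sing\Map_{G}(S(\C),X(\C)).
\end{equation}
A morphism $x:S\times V\to X$ determines a pullback $(x,pr_{V})^{*}:F(X\times V)\to F(S\times V)$. Passing to the filtered colimit over $\Delta^{n}_{top}\to V(\R)$, and then to the diagonal, we obtain a pairing
\begin{equation*}
\Sing\Map_{G}(S(\C),X(\C))_{+}\wedge F_{sst}(X)\to F_{sst}(S)
\end{equation*}
which is strictly natural in $S$. Its adjoint gives the second map in a sequence
\begin{equation}\label{comp}
F(X)\to F_{sst}(X)\to F_{top}(X),
\end{equation}
natural in both $F$ and $X$.

We need to know $\re F$ for $K$-theory and for cycles. Both answers are known; see \cite{FW02} for the first and \cite{FW03,VT} for the second. We include short proofs.

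\begin{proposition}\label{kr}
The naive $G$-spectrum $\re\cK^{(0)}$ is equivalent to $kr$.
\end{proposition}

\begin{proof}
By Proposition \ref{sst} we may replace $\cK^{(0)}$ by $\cK$. Let $k$ be $\R$ or $\C$. Since $K$-theory commutes with filtered colimits of rings, $\cK(\Spec k\times\Delta^{n}_{top})$ is the $K$-theory of $C(\Delta^{n}_{top},k)$. This is Segal's spectrum of the groupoid of finitely generated projective modules under direct sum. By Swan's theorem these modules are free, as the simplex is compact and contractible. The groupoid may therefore be replaced by
\begin{equation*}
\coprod_{r}GL_{r}(C(\Delta^{n}_{top},k))=\coprod_{r}\Sing_{n}GL_{r}(k)
\end{equation*}
under block sum. Segal's construction commutes with the diagonal in $n$, and so we obtain $kr(\Spec k)$. Each step is natural for $\Spec k\in\cO$.
\end{proof}

\begin{proposition}\label{em}
If $W$ is a finite $G$-CW complex, then for every integer $k$
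\begin{equation*}
\pi_{k}\big((\re\cM^{(q)})(W);A\big)=H^{q-k,q}(W;\underline{A}).
\end{equation*}
In particular the underlying spectrum of $\re\cM^{(q)}$ is $\Sigma^{2q}H\Z$.
\end{proposition}

\begin{proof}
By Proposition \ref{sst} we may replace $\cM^{(q)}$ by $HZ^{q}$. Write $\N[-]=\coprod_{d}\Sym^{d}(-)$. Let $S\in\cO$, with $S(\C)=G/H$. Group completion commutes with filtered colimits, so (\ref{pts}) gives
\begin{equation*}
L(\PP^{q})(S\times\Dt)=\big(\Sing\N[\PP^{q}(\C)]^{H}\big)^{+}.
\end{equation*}
Triangulate the pair $(\PP^{q}(\C),\PP^{q-1}(\C))$ equivariantly, so that it is the realization of a pair $(J,J')$ of finite $G$-simplicial sets. Realization commutes with symmetric powers and fixed points. Hence $\N[J]^{H}\to\Sing\N[\PP^{q}(\C)]^{H}$ is a weak equivalence of simplicial commutative monoids. Degreewise group completion preserves such weak equivalences, because $BM\to B(M^{+})$ is a weak equivalence for every commutative monoid $M$ (see Quillen's appendix to \cite{FM}). Also $(\N[J]^{H})^{+}=\Z[J]^{H}$, both sides being free on the orbit sums.

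The same holds for $J'$ and $\PP^{q-1}$. All these monoids have cancellation, so their inclusions remain injective after group completion. Passing to quotients, we get a weak equivalence
\begin{equation*}
\widetilde{\Z}[J/J']^{H}\to Z^{q}(S\times\Dt),
\end{equation*}
natural in $S$. The source is degreewise free, and its tensor product with $A$ is $(A\otimes\widetilde{\Z}[J/J'])^{H}$. Since $|J/J'|=S^{q,q}$, the naive $G$-spectrum $(\re HZ^{q})\wedge SA$ is equivalent to the one with $m$th space $A\otimes\widetilde{\Z}[S^{m+q,q}]$. The equivariant Dold-Thom theorem \cite{dS} says that this $G$-space represents $H^{m+q,q}(-;\underline{A})$. Finally, mapping out of $W$ commutes with $-\wedge SA$ because $W$ is finite.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{main}]
By Proposition \ref{sst}, both values of $\re\cK^{(q)}$ are $q$-connective. The semialgebraic $G$-space $X(\C)$ has the equivariant homotopy type of a finite $G$-CW complex, say of dimension $N$. Induction over its cells shows that $\cK^{(q)}_{top}(X)$ is $(q-N)$-connective. Thus (\ref{tower}) applies to the tower $\{\cK^{(q)}_{top}(X)\}$, whose layers are the $\cM^{(q)}_{top}(X)$. By Propositions \ref{kr} and \ref{em} the result is the third row. The maps between the rows are induced by the maps of towers
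\begin{equation*}
\{\cK^{(q)}(X)\}\to\{\cK^{(q)}_{sst}(X)\}\to\{\cK^{(q)}_{top}(X)\}
\end{equation*}
given by (\ref{comp}).
\end{proof}

\begin{remark}
Since (\ref{comp}) is natural in $F$, the maps on abutments and on $E_{2}$-terms are the ones it defines for $K$-theory and for cycles. These are the usual comparison maps, which send a family of algebraic bundles or cycles to the continuous equivariant family on complex points.
\end{remark}

\section{Compatibility with Dugger's Tower}\label{dugger}

We first recall the definition in \cite[Section 3]{Dug}. For $n\geq0$ let $\cA_{n}$ consist of the $G$-spaces $S^{V}$ and $S^{V}\wedge G_{+}$, where the representation $V$ properly contains $\R^{n,n}$. A $G$-space is \emph{$\cA_{n}$-null} if every equivariant map to it from $\Sigma^{k}D$, for $D\in\cA_{n}$ and $k\geq0$, extends over the cone. The $\cA_{n}$-null space $P_{2n}Y$ is built from $Y$ by repeatedly attaching cones along all such maps. A map from $Y$ to an $\cA_{n}$-null space extends over $P_{2n}Y$, uniquely up to homotopy relative to $Y$.

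Put $T^{q}=\re\cK^{(q)}$. By Proposition \ref{kr} we may identify $\Omega^{\infty}T^{0}$ with $Y=\Z\times BU$. The $G$-spaces
\begin{equation*}
Y_{n}=\Omega^{\infty}(T^{0}/T^{n+1})
\end{equation*}
form a tower under $Y$, which we may assume to be a tower of fibrations.

\begin{proposition}\label{agree}
There is a map of towers $\{P_{2n}Y\}\to\{Y_{n}\}$ under $Y$ which is an equivariant weak equivalence at each level.
\end{proposition}

\begin{proof}
We begin by checking that $Y_{n}$ is $\cA_{n}$-null. Let $V\supsetneq\R^{n,n}$, let $0\leq q\leq n$, and write $V=\R^{q,q}\oplus V'$. Then $V'\neq0$ and $\dim V>2q$. So for $k\geq0$ we have
\begin{align*}
\widetilde{H}^{q-k,q}(S^{V};\underline{\Z})&=\widetilde{H}^{-k}_{sing}(S^{V'}/G;\Z)=0,\\
\widetilde{H}^{q-k,q}(S^{V}\wedge G_{+};\underline{\Z})&=\widetilde{H}^{2q-k}_{sing}(S^{V};\Z)=0.
\end{align*}
The spectrum $T^{0}/T^{n+1}$ is a finite extension of the $\re\cM^{(q)}$ with $q\leq n$. By Proposition \ref{em}, the space of based equivariant maps from any $D\in\cA_{n}$ to $Y_{n}$ is weakly contractible. This holds at every fixed base point, by translation in the infinite loop space $Y_{n}$. Hence $Y_{n}$ is $\cA_{n}$-null, and $Y\to Y_{n}$ extends to a map $g_{n}:P_{2n}Y\to Y_{n}$.

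Since $\cA_{n}\subseteq\cA_{n-1}$, the two composites $P_{2n}Y\to Y_{n-1}$ are homotopic relative to $Y$. Lifting these homotopies inductively makes the $g_{n}$ a map of towers. Now fix $n$ and write $P=P_{2n}Y$ and $g=g_{n}$. We have two connectivity statements.
\begin{enumerate}
\item[(a)] The map $\pi_{k}Y\to\pi_{k}P$ is bijective for $k\leq2n$, and $\pi_{k}Y^{G}\to\pi_{k}P^{G}$ is onto for $k\leq n$. Indeed, the cones are attached along spaces which are $2n$-connected, and whose fixed sets are contractible or are spheres of dimension at least $n$.
\item[(b)] The map $\pi_{k}Y\to\pi_{k}Y_{n}$ is bijective for $k\leq2n$. The map $\pi_{k}Y^{G}\to\pi_{k}Y_{n}^{G}$ is bijective for $k\leq n$ and onto for $k=n+1$. For the second assertion, $T^{n+1}(\Spec\R)$ is $(n+1)$-connective by Proposition \ref{sst}. For the first, $T^{n+1}(\Spec\C)$ is $(2n+2)$-connective. It is a finite extension of $T^{2n+2}(\Spec\C)$, which has this connectivity, and of spectra $\Sigma^{2q}H\Z$ with $q\geq n+1$.
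\end{enumerate}
Every component of $Y$ meets $Y^{G}=\Z\times BO$. By (a) and (b) it is therefore enough to use base points coming from $Y^{G}$.

The underlying spaces of $P$ and $Y_{n}$ have no homotopy above degree $2n$, since both are null for the spaces $S^{V}\wedge G_{+}$ in $\cA_{n}$. By (a) and (b), $g$ is a weak equivalence of underlying spaces. On fixed points, (a) and (b) show that $g$ is bijective on $\pi_{k}$ for $k\leq n$ and onto for $k=n+1$. Thus the homotopy fiber $F$ of $g$ at any of our base points is nonequivariantly contractible, and $F^{G}$ is $n$-connected.

Let $k>n$. The sphere $S^{k,n}$ is obtained from its fixed set $S^{k}$ by attaching free cells. As $F$ is nonequivariantly contractible, this gives $\pi_{k}F^{G}\cong\pi_{k,n}F$. In the exact sequence
\begin{equation*}
\pi_{k+1,n}Y_{n}\to\pi_{k,n}F\to\pi_{k,n}P
\end{equation*}
the outer terms vanish, because $S^{k+1,n}$ and $S^{k,n}$ belong to $\cA_{n}$. So $F^{G}$ is weakly contractible, and $g$ is an equivariant weak equivalence.
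\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $W=X(\C)$. The towers $\{T^{n}(W)\}$ and $\{(T^{0}/T^{n+1})(W)\}$ define the same spectral sequence. By Proposition \ref{agree}, the infinite loop spaces of the second tower form the tower $\{\Map_{G}(W,P_{2n}(\Z\times BU))\}$. Dugger's spectral sequence \cite[Corollary 1.3]{Dug} is by definition the homotopy spectral sequence of this tower of spaces. Up to reindexing it is therefore the part $p+q\leq0$ of the third row with $A=\Z$, with the usual fringe along $p+q=0$.
\end{proof}

\begin{remark}
Propositions \ref{em} and \ref{agree} also recover Dugger's theorem that the fiber of $P_{2n}(\Z\times BU)\to P_{2n-2}(\Z\times BU)$ is $K(\underline{\Z},\R^{n,n})$.
\end{remark}

\appendix
\section{Naive $G$-spectra}\label{naive}

A $G$-space $W$ determines a presheaf of simplicial sets on the orbit category $\cO$,
\begin{equation*}
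\Phi W:S\mapsto\Sing\Map_{G}(S(\C),W).
\end{equation*}
Its values on $\Spec\R$ and $\Spec\C$ are $\Sing W^{G}$ and $\Sing W$. Elmendorf's theorem \cite{Elm} says that $\Phi$ identifies the homotopy theory of $G$-spaces with that of presheaves on $\cO$ under objectwise weak equivalences. Accordingly, we take a naive $G$-spectrum to be a presheaf of spectra $E$ on $\cO$. Its fixed point spectrum is $E(\Spec\R)$ and its underlying spectrum is $E(\Spec\C)$. A spectrum with a $G$-action gives such a presheaf by taking fixed points levelwise.

Let $E\to E^{f}$ be a functorial objectwise replacement by $\Omega$-spectra of Kan complexes. The zeroth spaces of $E^{f}$ determine a $G$-space $\Omega^{\infty}E$. For a $G$-space $W$ we let $E(W)$ be the spectrum of natural maps $\Phi W_{+}\to E^{f}$. The presheaf $\Phi W$ is built from representable cells, one for each orbit of nondegenerate singular simplices. Consequently $E(W)$ is homotopy invariant in both variables, preserves cofiber sequences in $E$, and satisfies $\Omega^{\infty}(E(W))\simeq\Map_{G}(W,\Omega^{\infty}E)$ when $W$ has the homotopy type of a $G$-CW complex.

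Finally, $kr(\Spec k)$ is the connective spectrum which Segal's construction \cite{Seg} associates to the simplicial groupoid $\coprod_{r}\Sing GL_{r}(k)$ under block sum. Thus $kr$ is the diagram $ko\to ku$, with $G$ acting on $ku$ by conjugation. The Grassmannians of $k^{\infty}$ are models for the classifying spaces of these groups, compatibly with sums, complexification and conjugation, and using them gives the model of $kr$ in \cite{HV}. We have $\Omega^{\infty}kr\simeq\Z\times BU$, and we put $kr^{-n}(W;A)=\pi_{n}(kr(W);A)$. For finite $W$ and $n\geq0$, the group $kr^{-n}(W;\Z)$ is Atiyah's $KR^{-n}(W)$ \cite{Ati}.

\end{document}
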